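\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Informal Statement of Theorem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Random Laplacian matrices and two elementary moment bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bandeira says that the largest eigenvalue of a random Laplacian
matrix exceeds its largest diagonal entry by a factor of at most
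$1+O(1/\sqrt{\log n})$, provided that the entries are independent, centered and
bounded, and that the rows have a common variance which is at least logarithmic.
We prove this theorem in full, using only the inequalities of Markov and
Chebyshev and elementary linear algebra. The diagonal is handled by one variance
computation. The off-diagonal part is handled by bounding the row sums of two
deterministic nonnegative matrices.

The same argument gives Bandeira's companion theorem for smaller variances, with
a better probability bound. An example shows that the exponent $1/4$ in that
theorem cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Closed walks have been used to study random spectra since Wigner's work on the
semicircle law~\cite{Wigner}, and F\"uredi and Koml\'os~\cite{FK} showed that
long walks also locate the extreme eigenvalues. The spectrum of a Wigner matrix
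changes considerably when its diagonal is adjusted to make every row sum vanish.
The limiting distribution is no longer a semicircle~\cite{BDJ}, the largest
eigenvalue gains a factor of order $\sqrt{\log n}$~\cite{DJ}, and for i.i.d.\
sub-Gaussian entries its fluctuations follow the Gumbel law~\cite{CLO}.

This paper concerns a nonasymptotic result of Bandeira~\cite{Bandeira} on such
matrices, which allows the entries to be sparse and to have different
distributions. Its motivation is algorithmic. The dual certificates of several
semidefinite relaxations are matrices of this kind, and the result reduces the
positivity of the certificate to a condition on each vertex separately.

\begin{definition}\label{def:model}
Let $n\geq2$, and let $X$ be a symmetric $n\times n$ matrix with zero diagonal
whose entries $X_{ij}$, $i<j$, are independent, centered and bounded. Let $D_X$
be the diagonal matrix of row sums of $X$. We call $L=D_X-X$ a random Laplacian
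with parameters $\sigma,\sigma_\infty$ if
\[
 \sum_{j\neq i}\EE X_{ij}^2=\sigma^2\quad\text{for every } i,
 \qquad\text{and}\qquad
 \max_{i\neq j}\|X_{ij}\|_\infty=\sigma_\infty .
\]
\end{definition}

Every symmetric matrix with zero row sums has the form $D_X-X$, so this is
exactly the model of~\cite{Bandeira}. One always has
$\lambda_{\max}(L)\geq\max_iL_{ii}$, and the theorem is an approximate converse.

\begin{theorem*}[\ref{thm:main}]
If $\sigma\gtrsim\sigma_\infty\sqrt{\log n}$ then, outside an event of
polynomially small probability,
\[
 \lambda_{\max}(L)\leq\Big(1+O\big(1/\sqrt{\log n}\big)\Big)\max_iL_{ii}.
\]
\end{theorem*}

As in~\cite{Bandeira}, we start from
\begin{equation}\label{eq:split}
 \lambda_{\max}(L)\leq\max_iL_{ii}+\|X\|,
\end{equation}
which leaves two estimates to prove: $\|X\|\lesssim\sigma$ and
$\max_iL_{ii}\gtrsim\sigma\sqrt{\log n}$. The original proof imports the first
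from Bandeira and van Handel~\cite{BvH}, who obtain it by comparing the moments
of a structured matrix with those of a small Wigner matrix. For the second, it
extracts independent partial row sums using a maximum cut and Jensen's
inequality. It then applies a lower bound on tail probabilities~\cite{LT}, a
concentration inequality for suprema of empirical processes~\cite{Massart}, and
a Rosenthal-type inequality~\cite{BBLM}. We use none of these results.

For the diagonal, we apply Chebyshev's inequality to a normalized sum of the
variables $\exp(\theta L_{ii})$. Two rows share a single entry, so the
covariances can be written down exactly and there is nothing to decouple. Taking
the second moment of a partition function is a standard device, familiar for
instance from the random energy model~\cite{Derrida}.

For the norm, the closest earlier work is that of Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW}. They represent a Gaussian matrix
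as a creation operator plus its adjoint, acting on Hermite polynomials of low
degree, and bound the creation operator through its product with the adjoint.
They trace this device to work of Collins and Miyagawa, of Caspers and Chen, and
of Basu, Kothari and Midha. Our treatment of the matrix $U$ in
Lemma~\ref{lem:norm} is a combinatorial version of the same idea. Their random
matrix bounds are for Gaussian series, so using them here would require a further
passage to bounded, possibly asymmetric, entries. We avoid both that passage and
the operator formalism by \emph{dominating} the sum over walks by a power of a
finite nonnegative matrix, in which only the variances appear. Sorting the steps
of a walk into first, last and intermediate uses of an edge is customary in the
trace method; see~\cite{FK,KX}. The inequality in Lemma~\ref{lem:norm} is itself
known up to the values of the constants~\cite{BvH,LvHY}.

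The complete proof is in Section~\ref{sec:proof}, which does not depend on
Sections~\ref{sec:simple} and~\ref{sec:applications}.

\subsection{Notation}

We write $\|M\|$ for the spectral norm of a matrix, $\lambda_{\max}(M)$ for its
largest eigenvalue, and $\|Y\|_\infty$ for the essential supremum of $|Y|$ when
$Y$ is a random variable. An \emph{edge} $ij=ji$ is a pair of distinct elements
of $[n]=\{1,\dots,n\}$. Logarithms are natural.

\section{A simpler problem: random signs on a regular graph}\label{sec:simple}

This section is informal motivation. Put independent uniform signs $X_{ij}$ on
the edges of a $d$-regular graph, and set the other entries to zero. Then
$\sigma^2=d$ and $\sigma_\infty=1$, and the hypothesis of the theorem reads
$d\gtrsim\log n$.

The moment $\EE\Tr X^{2p}$ counts the closed walks of length $2p$ that use every
edge an even number of times. Say that a walk \emph{opens} an edge when it first
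uses it, and \emph{closes} the edge when it last uses it. At any time there are
at most $d$ ways to open an edge and at most $p$ ways to close one. Multiplying
these counts, with $p\approx\log n$, leads to $\|X\|\lesssim\sqrt{d\log n}$. This
is the bound given by general matrix concentration inequalities~\cite{Tropp}. It
has the same order as the largest diagonal entry, so it is too weak
for~\eqref{eq:split}.

The count improves if we consider two steps together. Suppose that the walk opens
$ij$ and immediately closes $jk$. Either $k=i$, which can happen in at most $d$
ways, or $jk$ was already open, which leaves at most $2p$ choices for the ordered
pair $(j,k)$. So the product $dp$ is replaced by the sum $d+2p$. Of course,
openings and closings need not alternate. But if $U$ is the matrix of opening
steps, the identity $\|U\|^2=\|UU^T\|$ shows that the alternating pattern is the
only one we have to count.

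For the diagonal, let $W_i=\exp(\theta L_{ii})/(\cosh\theta)^d$. These variables
have mean $1$ and second moment $(1+\tanh^2\theta)^d$. The covariance of $W_i$
and $W_j$ is $\tanh^2\theta$ if $i$ and $j$ are adjacent, and zero for other
distinct pairs. When $\theta^2d$ is a small multiple of $\log n$, the average of
the $W_i$ therefore concentrates around $1$. In particular some $W_i$ exceeds
$1/2$, and for that index $L_{ii}\gtrsim\theta d\approx\sqrt{d\log n}$.

\section{Main Results}

The following is Theorem~3.1 of~\cite{Bandeira}, with explicit constants. The
exponent in the probability, which there depends on $c$, is here absolute.

\begin{theorem}\label{thm:main}
Let $L$ be an $n\times n$ random Laplacian with parameters
$\sigma,\sigma_\infty$, and suppose that
$\sigma\geq c\,\sigma_\infty\sqrt{\log n}$ for some $c>0$. Put
$a=\min\{c,1/3\}$, $C_1=160/a^2$ and $c_1=\exp(6/a^2)$. Then, with probability at
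least $1-c_1n^{-2/3}$,
\[
 \lambda_{\max}(L)\leq\left(1+\frac{C_1}{\sqrt{\log n}}\right)\max_iL_{ii}.
\]
\end{theorem}

It costs nothing to keep a free parameter in the proof, and doing so covers
smaller variances as well.

\begin{theorem}\label{thm:general}
Let $L$ be an $n\times n$ random Laplacian with parameters
$\sigma,\sigma_\infty$. If $3\leq s\leq\frac13\sqrt{\log n}$ and
$\sigma\geq s\,\sigma_\infty$ then, with probability at least $1-9n^{-2/3}$,
\[
 \lambda_{\max}(L)\leq\left(1+\frac{160\sqrt{\log n}}{s^2}\right)\max_iL_{ii}.
\]
\end{theorem}

We have not tried to optimize the constants.

\begin{remark}
As noted in~\cite{Bandeira}, it is enough for the row variances to lie in
$[c'\sigma^2,\sigma^2]$ for some $c'>0$. In our proof, a lower bound on the row
variances is used only in~\eqref{eq:Wi}, where $s^2/4$ becomes $c's^2/4$.
Theorem~\ref{thm:general} then holds for $s\geq3/\sqrt{c'}$, with $160/c'$ in
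place of $160$.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Connectivity and exact recovery}

In~\cite{Bandeira}, Theorem~\ref{thm:main} is used to derive the connectivity
threshold of Erd\H{o}s--R\'enyi graphs and sharp guarantees for semidefinite
programming in $\ZZ_2$ Synchronization and in the two-community Stochastic Block
Model. The last of these was obtained independently by Hajek, Wu and
Xu~\cite{HWX}. Those deductions use only the statement of the theorem, so they
need no change and we do not repeat them.

\subsection{Rows of smaller variance}

Theorem~3.2 of~\cite{Bandeira} weakens the hypothesis on $\sigma$, at the price
of a failure probability of the form $c_2\exp[-(\log n)^{\beta_2}]$. We recover
it with a polynomially small failure probability. It suffices to treat
$\gamma\leq1/4$ below, since the hypothesis becomes stronger as $\gamma$ grows
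(for $n\geq3$).

\begin{corollary}
Let $c>0$ and $0<\gamma\leq1/4$, and let $L$ be a random Laplacian with
$\sigma\geq c(\log n)^{1/4+\gamma}\sigma_\infty$. There are $C_2,c_2>0$,
depending only on $c$, such that with probability at least $1-c_2n^{-2/3}$,
\[
 \lambda_{\max}(L)\leq\big(1+C_2(\log n)^{-2\gamma}\big)\max_iL_{ii}.
\]
\end{corollary}

\begin{proof}
Let $a=\min\{c,1/3\}$, $s=a(\log n)^{1/4+\gamma}$, $C_2=160/a^2$ and
$c_2=\exp((3/a)^4)$. If $s\geq3$, then $\log n\geq1$, so
$s\leq\frac13\sqrt{\log n}$ and Theorem~\ref{thm:general} applies. If $s<3$, then
$n\leq c_2$ and the claim is vacuous.
\end{proof}

More generally, taking $s=\min\{\sigma/\sigma_\infty,\frac13\sqrt{\log n}\}$
shows that $\lambda_{\max}(L)/\max_iL_{ii}\to1$ in probability whenever
$\sigma/\sigma_\infty\gg(\log n)^{1/4}$. Section~6 of~\cite{Bandeira} asks what
happens when $1\ll\sigma/\sigma_\infty\ll(\log n)^{1/4}$. The conclusion can fail
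throughout that range.

\begin{proposition}\label{prop:sharp}
Let $d$ be an integer with $1\leq d\leq\sqrt{\log n}$ such that $2d$ divides $n$.
There is a random Laplacian with $\sigma/\sigma_\infty=\sqrt d$ for which
\[
 \PP\Big[\lambda_{\max}(L)\geq2\max_iL_{ii}>0\Big]
 \geq1-\exp\left(-\frac{n^{3/10}}{2\sqrt{\log n}}\right).
\]
\end{proposition}

\begin{proof}
Put independent uniform signs on the edges of $n/(2d)$ disjoint copies of the
complete bipartite graph $K_{d,d}$. A given copy receives only plus signs with
probability $2^{-d^2}\geq n^{-7/10}$, independently of the others. So, with the
stated probability, at least one copy does. In that case $\max_iL_{ii}=d$, and
the vector equal to $1$ and $-1$ on the two sides of that copy, and to $0$
elsewhere, is an eigenvector of $L$ with eigenvalue $2d$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

If $\sigma_\infty=0$ then $L=0$ and both theorems are trivial. Otherwise we
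rescale so that $\sigma_\infty=1$. Writing $b_{ij}=(\EE X_{ij}^2)^{1/2}$, we have
\[
 |X_{ij}|\leq1,\qquad b_{ij}\leq1,\qquad\sum_{j\neq i}b_{ij}^2=\sigma^2,
 \qquad L_{ii}=\sum_{j\neq i}X_{ij}.
\]
We prove one lemma for each term on the right of~\eqref{eq:split}, beginning with
the norm.

\begin{lemma}\label{lem:norm}
For every integer $p\geq1$, we have
$\EE\Tr X^{2p}\leq n\big(2\sigma+3\sqrt{2p}\big)^{2p}$.
\end{lemma}

\begin{proof}
A \emph{state} is a pair $(i,S)$, where $i\in[n]$ and $S$ is a set of at most $p$
edges. Define matrices $U$ and $K$, indexed by states, by
\[
 U_{(i,S),\,(j,S\cup\{ij\})}=b_{ij}\quad\text{if } ij\notin S,
 \qquad\qquad
 K_{(i,S),\,(j,S)}=1\quad\text{if } ij\in S,
\]
with all other entries zero. Thus $U$ moves along an edge and adds it to $S$, the
transpose $U^T$ moves along an edge of $S$ and removes it, and $K=K^T$ moves
along an edge of $S$ and keeps it. Let $T=U+U^T+K$.

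Expand $\EE\Tr X^{2p}$ as a sum over closed walks $i_0,i_1,\dots,i_{2p}=i_0$. A
walk that uses some edge exactly once contributes zero. Any other walk has at
most $p$ distinct edges. Since $|\EE X_{ij}^m|\leq b_{ij}^2$ for $m\geq2$, it
contributes at most $\prod b_{ij}^2$, the product being over its distinct edges.

For such a walk, let $S_t$ be the set of edges used both in the first $t$ steps
and in the remaining steps. Then $(i_t,S_t)_{0\leq t\leq2p}$ is a path of states
from $(i_0,\emptyset)$ to itself. The first use of an edge $ij$ is a move of $U$
and its last use is a move of $U^T$, each of weight $b_{ij}$. Every other use is
a move of $K$, of weight $1$. So the entries of $T$ along the path multiply to
$\prod b_{ij}^2$. Different walks give different paths, and $T$ has nonnegative
entries, whence
\[
 \EE\Tr X^{2p}\leq\sum_{i=1}^n\big(T^{2p}\big)_{(i,\emptyset),(i,\emptyset)}
 \leq n\|T\|^{2p}\leq n\big(2\|U\|+\|K\|\big)^{2p}.
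\]

The sum of row $(i,S)$ of $UU^T$ is the total weight of the ways to move from $i$
to some $j$, adding $ij$, and then from $j$ to some $k$, removing $jk$. The terms
with $k=i$ total at most $\sum_jb_{ij}^2=\sigma^2$. If $k\neq i$ then $jk\in S$,
so there are at most $2p$ choices of $(j,k)$, each of weight at most $1$. The row
sum is therefore at most $\sigma^2+2p$. Likewise, row $(i,S)$ of $K^2$ counts
pairs $(j,k)$ with $ij,jk\in S$, so its sum is at most $2p$. The norm of a
symmetric nonnegative matrix is at most its largest row sum. Hence
$\|U\|\leq\sqrt{\sigma^2+2p}\leq\sigma+\sqrt{2p}$ and $\|K\|\leq\sqrt{2p}$.
\end{proof}

Next we bound the largest diagonal entry from below.

\begin{lemma}\label{lem:diag}
If $3\leq s\leq\sigma$, then
$\PP\big[\max_iL_{ii}\leq s\sigma/8\big]\leq8e^{3s^2}/n$.
\end{lemma}

\begin{proof}
Let $\theta=s/\sigma\leq1$. For $|u|\leq1$ we have
\[
 e^u\geq1+u+u^2/3,\qquad 1+u^2/3\geq e^{u^2/4},\qquad(e^u-1)^2\leq3u^2.
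\]
The first two inequalities give
$\EE e^{\theta X_{ij}}\geq e^{\theta^2b_{ij}^2/4}\geq1$. The variables
$\xi_{ij}=e^{\theta X_{ij}}/\EE e^{\theta X_{ij}}$, one for each edge, are
independent with mean $1$. By the third inequality,
\[
 v_{ij}:=\Var\xi_{ij}\leq\EE\big(e^{\theta X_{ij}}-1\big)^2
 \leq3\theta^2b_{ij}^2,
 \qquad\text{so}\qquad\sum_{j\neq i}v_{ij}\leq3s^2.
\]
Set
\begin{equation}\label{eq:Wi}
 W_i:=\prod_{j\neq i}\xi_{ij}\leq\exp\big(\theta L_{ii}-s^2/4\big).
\end{equation}
Then $\EE W_i=1$ and $\EE W_i^2=\prod_{j\neq i}(1+v_{ij})\leq e^{3s^2}$. For
$i\neq j$, the only factor common to $W_i$ and $W_j$ is $\xi_{ij}$, so
$\Cov(W_i,W_j)=v_{ij}$. Therefore
\[
 \Var\sum_{i=1}^nW_i\leq n\big(e^{3s^2}+3s^2\big)\leq2ne^{3s^2}.
\]
By Chebyshev's inequality, $\sum_iW_i>n/2$ with probability at least
$1-8e^{3s^2}/n$. On this event some $W_i$ exceeds $1/2$, and~\eqref{eq:Wi} gives
$\theta L_{ii}>s^2/4-\log2\geq s^2/8$. That is, $L_{ii}>s\sigma/8$.
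\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $p=\lceil\log n\rceil\leq2\log n$. Since $\|X\|^{2p}\leq\Tr X^{2p}$,
Lemma~\ref{lem:norm} and Markov's inequality show that, except with probability
$ne^{-2p}\leq1/n$,
\[
 \|X\|\leq e\big(2\sigma+3\sqrt{2p}\big)\leq6\sigma+18\sqrt{\log n}
 \leq\frac{20\,\sigma\sqrt{\log n}}{s}.
\]
The last step uses $3s\leq\sqrt{\log n}$ and $s\leq\sigma$. Since
$e^{3s^2}\leq n^{1/3}$, Lemma~\ref{lem:diag} gives $\max_iL_{ii}>s\sigma/8$
except with probability $8n^{-2/3}$. When both estimates hold,
$\|X\|\leq160\,s^{-2}\sqrt{\log n}\,\max_iL_{ii}$, and~\eqref{eq:split} finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=a\sqrt{\log n}$. If $s\geq3$, apply Theorem~\ref{thm:general} and note
that $c_1\geq9$. If $s<3$, then $n^{2/3}<\exp(6/a^2)=c_1$ and the claim is
vacuous.
\end{proof}

\section{Conclusion and future directions}

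Theorem~\ref{thm:general} and Proposition~\ref{prop:sharp} identify
$(\log n)^{1/4}$ as the order that $\sigma/\sigma_\infty$ must exceed for the
largest diagonal entry to determine the largest eigenvalue in general. They do
not identify the best error term. For i.i.d.\ entries, the centering constants
in~\cite{CLO} point to a relative gap of order $1/\log n$. It would be
interesting to know whether this rate holds under the hypotheses of
Theorem~\ref{thm:main}. A proof would have to go beyond~\eqref{eq:split}.

The question of dependent entries, also raised in~\cite{Bandeira}, remains. The
argument above needs only a bound on the mixed moments along walks and estimates
for the first two moments of the exponentiated row sums. This may make it a
convenient starting point.

\end{document}
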